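\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Sections of fiber bundles over surfaces via Schur orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev used Homotopy Quantum Field Theory to count the sections of a Serre fibration over a compact oriented surface of positive genus when the fiber has finite fundamental group. We give a short elementary proof of his formula, with arbitrary boundary conditions. The count is obtained from the orthogonality relations, applied in the direct sum of the irreducible representations of this finite group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

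Given a fibration $p:E\to W$, one would like to know whether it has \emph{sections}, that is, continuous right inverses, and how many. Turaev \cite{Tu2} answered both questions when $W$ is a surface and the fiber has finite fundamental group. He suggested that his answer should have a proof in the style of Frobenius and Mednykh. This paper gives such a proof.

Let $p:E\to W$ be a Serre fibration, where $W$ is a compact connected oriented surface of genus $g\geq 1$. The boundary circles $C_1,\dots,C_m$ of $W$, with $m\geq 0$, carry the induced orientation. We are given a section $s_\partial$ of $p$ over $\partial W$, an interior point $w\in W$, and a point $e$ of the fiber $F=p^{-1}(w)$. Suppose that $F$ is path-connected. As $W$ is aspherical, the groups $\Phi=\pi_1(F,e)$, $\pi'=\pi_1(E,e)$, $\pi=\pi_1(W,w)$ form an exact sequence
$$1\longrightarrow \Phi\longrightarrow \pi'\stackrel{p_\#}{\longrightarrow}\pi\longrightarrow 1 .$$
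Join $w$ to each $C_k$ by an embedded arc $c_k$. The arcs are to meet each other only at $w$, and $\partial W$ only at their ends. Lift $c_k$ to a path $\widetilde c_k$ from $e$ to $s_\partial(c_k(1))$, and let $\gamma_k\in\pi'$ be the class of the loop $\widetilde c_k\,(s_\partial C_k)\,\widetilde c_k^{\,-1}$. Write $\gamma=\{\gamma_1,\dots,\gamma_m\}$.

Let $K$ be an algebraically closed field of characteristic zero, and let $\Irr(\Phi)$ consist of the irreducible finite-dimensional representations $\rho:\Phi\to GL(V_\rho)$ over $K$, up to equivalence. The group $\pi'$ acts on $\Irr(\Phi)$ by $(a\rho)(h)=\rho(a^{-1}ha)$. This action factors through $\pi$, and $I_0$ denotes its set of fixed points. To each $\rho\in I_0$ there correspond numbers $t_\rho(\gamma_k)\in\{0,1\}$ and a class $\zeta^{\rho,\gamma}\in H^2(W,\partial W;K^*)$. They are defined in Section \ref{classes}.

\begin{theor}[Turaev]\label{t1}
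Suppose that $F$ is path-connected and $\Phi$ is finite. Then $p$ has a section extending $s_\partial$ exactly when
\begin{equation}\label{exist}
\sum_{\rho\in I_0}(\dim\rho)^{\chi(W)}\,\zeta^{\rho,\gamma}([W,\partial W])\prod_{k=1}^m t_\rho(\gamma_k)\neq 0 .
\end{equation}
\end{theor}

This criterion comes from a counting formula. Put $W_0=\partial W\cup\{w\}$. A section $s$ is \emph{pointed} if $s(w)=e$. A \emph{bubbling} changes a section inside an open disk $D\subset W-W_0$ which is the interior of a small embedded closed disk in $W$. (The proof will show that it does not matter how small the disks are required to be.) Let $\mathcal S(p,s_\partial)$ be the set of pointed sections extending $s_\partial$, modulo finite sequences of bubblings.

\begin{theor}[Turaev]\label{t2}
Under the same assumptions,
\begin{equation}\label{main}
|\mathcal S(p,s_\partial)|=|\Phi|\sum_{\rho\in I_0}\Big(\frac{|\Phi|}{\dim\rho}\Big)^{-\chi(W)}\zeta^{\rho,\gamma}([W,\partial W])\prod_{k=1}^m t_\rho(\gamma_k).
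\end{equation}
\end{theor}

Our proof runs as follows. Sections correspond to solutions of the surface relation with unknowns in prescribed cosets of $\Phi$. On the space $V=\bigoplus_\rho V_\rho$, conjugation by any element of $\pi'$ is realized by an operator permuting the summands. We substitute these operators for the coset representatives. This changes the relator by one scalar on each $V_\rho$, and \emph{the scalar does not depend on the unknowns}. The sum over the unknowns is then given by the orthogonality relations. A single computation evaluates the terms with $\rho\in I_0$ and eliminates all the others. The scalar, suitably normalized, is $\zeta^{\rho,\gamma}([W,\partial W])$.

The closed case of Theorem \ref{t2} was announced in \cite{Tu1}. The only earlier proof of the full theorem known to me is that of \cite{Tu2}. It constructs a state-sum Homotopy Quantum Field Theory, recovers it from a crossed algebra, classifies the simple crossed algebras, and disposes of the representations outside $I_0$ by a transfer. None of these steps is needed here. From \cite{Tu2} we take the definitions and the idea of Lemma \ref{reduction}, whose proof is sketched there and given in full below. No result of \cite{Tu2} is assumed.

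For trivial bundles the formula goes back to Frobenius \cite{Fr} and Mednykh \cite{Me}, and our averaging argument descends from theirs; see \cite[Section 2.3]{HR} for a modern account and Snyder \cite{Sn} for a version using matrix units. The closest twisted computations I know are those of Shu, for a normal subgroup of index two \cite[Section 2.7]{Sh1} and for an automorphism of order two \cite[Proposition 2.3.1]{Sh2}, and the character sums over cosets of de Amorin and Mereb \cite[Section 3]{AM}. Working in $V$ lets us treat an arbitrary extension without using the characters of any group larger than $\Phi$. The cocycle of Section \ref{classes} is Turaev's relative form of a cocycle of Clifford \cite{Cl}. Its evaluation on a relator is a standard device (cf.\ \cite[Section II.5]{Br}), used for the torus in \cite{NT}. I also recall that Khoi \cite{Kh} gave an algebraic proof of Turaev's related formula for Dijkgraaf--Witten invariants of surfaces; I have not been able to consult that paper.

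Throughout, $[a,b]=aba^{-1}b^{-1}$, and paths are multiplied from left to right. In products, $i$ runs from $1$ to $g$ and $k$ runs from $1$ to $m$.

\section{Representations and cohomology classes}\label{classes}

\subsection{The polygon}\label{polygon}
Let $Y$ be the graph $W_0\cup c_1\cup\dots\cup c_m$. Apply the classification of surfaces to the complement of a regular neighborhood of $Y$. After renumbering the $C_k$, we obtain loops $\alpha_i,\beta_i$ at $w$ which, together with the $c_k$, cut $W$ into a polygon with oriented boundary
\begin{equation}\label{word}
\prod_i[\alpha_i,\beta_i]\,\prod_k c_kC_kc_k^{-1}.
\end{equation}
So $W$ is a CW-complex with one face, with edges $\alpha_i,\beta_i,c_k,C_k$, and with $\chi(W)=2-2g-m$.

Let $x_k\in\pi$ be the class of $c_kC_kc_k^{-1}$, and let $H=\langle x_1,\dots,x_m\rangle$. If $m\geq1$, then $\pi$ is free on the $\alpha_i,\beta_i$ and $x_1,\dots,x_{m-1}$, and $x_1\cdots x_m$ is a nontrivial word in the $\alpha_i,\beta_i$. Hence $x_1,\dots,x_m$ is a free basis of $H$, and $H=\pi_1(Y,w)$. We identify
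$$H^2(\pi,H;K^*)=H^2(W,Y;K^*)=H^2(W,\partial W;K^*),$$
and similarly in homology. The first group is computed from the bar cochains of $\pi$ that are trivial on $H$. The first equality holds because $W$ and $Y$ are aspherical. Under it, a singular triangle with vertices at $w$ and with edges $01$, $12$ representing $\alpha,\beta$ corresponds to the bar chain $[\alpha|\beta]$. The second equality holds because the face has zero cellular boundary modulo $\partial W$.

\subsection{The numbers $t_\rho$ and the class $\zeta^{\rho,\gamma}$}
Let $\rho$ be any representation of $\Phi$. An invertible operator $A$ on its space \emph{implements} $a\in\pi'$ if
$$A\,\rho(h)\,A^{-1}=\rho(aha^{-1})\qquad\text{for all } h\in\Phi .$$
This relation is compatible with products and inverses, and $\rho(h)$ implements $h$.

Now let $\rho\in I_0$. Every $a\in\pi'$ is implemented by an operator on $V_\rho$, unique up to a scalar by Schur's lemma. We put $t_\rho(a)=0$ if this operator is traceless, and $t_\rho(a)=1$ otherwise. If some $t_\rho(\gamma_k)$ is zero, then $\zeta^{\rho,\gamma}$ is declared to be trivial.

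Suppose that all $t_\rho(\gamma_k)$ equal $1$. For each $\alpha\in\pi$ choose a lift $\widetilde\alpha\in\pi'$ and an operator $M_\alpha$ implementing it. On the free group $H$ we require $\alpha\mapsto\widetilde\alpha$ and $\alpha\mapsto M_\alpha$ to be the homomorphisms determined by $\widetilde x_k=\gamma_k$ and $\Tr M_{x_k}=1$. Extend $\rho$ to a map $\overline\rho:\pi'\to GL(V_\rho)$ by $\overline\rho(\widetilde\alpha h)=M_\alpha\rho(h)$ for $h\in\Phi$. Since $\overline\rho(a)$ implements $a$, there are scalars $\zeta(a,b)\in K^*$ with
\begin{equation}\label{cocycle}
\overline\rho(ab)=\zeta(a,b)\,\overline\rho(a)\,\overline\rho(b)\qquad (a,b\in\pi').
\end{equation}
For $h\in\Phi$ we have $\overline\rho(bh)=\overline\rho(b)\rho(h)$ and $\overline\rho(ha)=\overline\rho(a)\rho(a^{-1}ha)=\rho(h)\overline\rho(a)$. Therefore $\zeta$ descends to $\pi\times\pi$. It is a cocycle by associativity, and it equals $1$ on $H\times H$. Other choices multiply $\overline\rho$ by a function $\pi\to K^*$ equal to $1$ on $H$. So the class
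$$\zeta^{\rho,\gamma}=[\zeta]\in H^2(\pi,H;K^*)$$
is well defined. For $a=\widetilde\alpha$ and $b=\widetilde\beta$, Formula \eqref{cocycle} is the definition in \cite[Section 2]{Tu2}.

\subsection{Evaluation on the fundamental class}
Fix once and for all lifts $a_i,b_i\in\pi'$ of $\alpha_i,\beta_i$. Since \eqref{word} is trivial in $\pi$, the element
$$r=\prod_i[a_i,b_i]\prod_k\gamma_k$$
lies in $\Phi$.

\begin{lemma}\label{evaluation}
Let $\rho\in I_0$, and let $A_i,B_i,T_k\in GL(V_\rho)$ implement $a_i,b_i,\gamma_k$. Let $z\in K^*$ be the scalar such that $\rho(r)=z\prod_i[A_i,B_i]\prod_kT_k$. Then
$$z\prod_k\Tr T_k=\zeta^{\rho,\gamma}([W,\partial W])\prod_k t_\rho(\gamma_k).$$
\end{lemma}

\begin{proof}
We may assume that all $t_\rho(\gamma_k)=1$, since otherwise both sides vanish. Rescaling the operators does not change the left-hand side. So we may take them to be $\overline\rho(a_i),\overline\rho(b_i),\overline\rho(\gamma_k)$, and then $\Tr T_k=1$.

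Write $r=y_1\cdots y_l$, where $y_1,\dots,y_l$ are the $l=4g+m$ letters $a_1,b_1,a_1^{-1},b_1^{-1},\dots$ of $r$. Expand $\overline\rho(y_1\cdots y_l)$ by \eqref{cocycle}, and use $\overline\rho(a^{-1})=\zeta(a,a^{-1})^{-1}\,\overline\rho(a)^{-1}$. This shows that $z$ is the value of $\zeta$ on the bar chain
$$\sigma=\sum_{j=1}^{l-1}[y_1\cdots y_j\,|\,y_{j+1}]-\sum_{i=1}^g\big([a_i|a_i^{-1}]+[b_i|b_i^{-1}]\big),$$
whose entries are read in $\pi$.

Regard each $c_kC_kc_k^{-1}$ in \eqref{word} as one side. The polygon is then a convex $l$-gon whose corners $q_0,q_1,\dots,q_l=q_0$ all map to $w$. The first sum in $\sigma$ is realized by the triangles $(q_0,q_j,q_{j+1})$. The last of them is flat, and the others form a positively oriented triangulation of the polygon. The second sum is realized by flat triangles lying in the edges $\alpha_i,\beta_i$. It cancels the sides $\alpha_i^{\pm1},\beta_i^{\pm1}$ in the boundary of the first sum, leaving only the loops $c_kC_kc_k^{-1}$ and constant loops. Thus $\sigma$ is a cycle of $(W,Y)$ covering the face with degree one, and it represents $[W,\partial W]$.
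\end{proof}

\section{Reduction of Theorem \ref{t2} to an equation}

For a tuple $\tau=(u_1,v_1,\dots,u_g,v_g,h_1,\dots,h_m)\in\Phi^{2g+m}$, set
$$r(\tau)=\prod_i[u_ia_i,v_ib_i]\prod_k h_k\gamma_kh_k^{-1}\in\Phi .$$

\begin{lemma}\label{reduction}
The set $\mathcal S(p,s_\partial)$ is in bijection with the set of solutions of the equation $r(\tau)=1$.
\end{lemma}

\begin{proof}
A Serre fibration has the homotopy lifting property for CW-pairs \cite[Section 4.2]{Ha}. We use two immediate consequences.
\begin{itemize}
\item[(a)] If a subcomplex $X'$ is a deformation retract of a CW-complex $X$, then a lift over $X'$ of a map $X\to W$ extends to a lift over $X$.
\item[(b)] If $f:D^n\to E$ is a map and $pf$ is homotopic rel $\partial D^n$ to $f':D^n\to W$, then $f$ is homotopic rel $\partial D^n$ to a lift of $f'$. For $n=2$ it suffices that $pf=f'$ on $\partial D^2$, because $\pi_2(W)=0$.
\end{itemize}

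To a pointed section $s$ extending $s_\partial$ we assign the tuple $\tau$ given by
\begin{equation}\label{tuple}
s\alpha_i\simeq u_ia_i,\qquad s\beta_i\simeq v_ib_i,\qquad sc_k\simeq h_k\widetilde c_k ,
\end{equation}
where $\simeq$ is homotopy rel endpoints in $E$. Then $r(\tau)$ is the image under $s$ of the contractible loop \eqref{word}, so $r(\tau)=1$. A bubbling does not change $\tau$, since a path with ends in $W_0$ can be pushed off the open disk in which the bubbling occurs.

\emph{Surjectivity.} Let $r(\tau)=1$. By (b) with $n=1$, we can extend $s_\partial$ to a pointed section over the $1$-skeleton $W^{(1)}$ satisfying \eqref{tuple}. It sends \eqref{word} to a contractible loop. By (b) with $n=2$, a disk bounded by this loop can be deformed rel boundary into a section over the face.

\emph{Injectivity.} Let $s,s'$ give the same tuple, and let $\varepsilon$ be one of the edges $\alpha_i,\beta_i,c_k$. Apply (b) to a homotopy $s\varepsilon\simeq s'\varepsilon$, with $f'(x,t)=\varepsilon(x)$. Doing so for all $\varepsilon$, we obtain a homotopy from $s$ to $s'$ through sections over $W^{(1)}$, constant on $W_0$. Take a small open disk $D$ with closure inside the open face. Since $W-D$ deformation retracts onto $W^{(1)}$, property (a) extends this to a homotopy from $s$ to $s'$ through sections over $W-D$. By (a) again, the latter extends to a homotopy $(s_t)$ of sections over $W$ with $s_0=s$. The sections $s_1$ and $s'$ differ by a bubbling in $D$.

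It remains to split $(s_t)$ into bubblings. Take a fine triangulation of $W$ having $w$ as a vertex. The open stars $D_1,\dots,D_n$ of the simplices not contained in $W_0$ are small disks with union $W-W_0$. Choose continuous functions $\varphi_j\geq0$ on $W-W_0$ with sum $1$, such that $\varphi_j$ vanishes outside $D_j$. Extend them by zero to $W_0$. For $j=0,\dots,n$, the map
$$x\longmapsto s_{\varphi_1(x)+\dots+\varphi_j(x)}(x)$$
is a section. It is continuous at the points of $W_0$ because the homotopy is constant there and $[0,1]$ is compact. These sections lead from $s_0$ to $s_1$, and the $j$-th step is a bubbling in $D_j$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection{Preliminaries}
Let $V=\bigoplus_{\rho\in\Irr(\Phi)}V_\rho$. Denote by $P_\rho\in\End V$ the projection onto $V_\rho$, and put $\kappa_\rho=|\Phi|/\dim\rho$. We use the same letter for an element of $\Phi$ and for its action on $V$.

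We need two textbook facts \cite[Sections 2.2 and 2.4]{Se}, whose proofs are valid over $K$. First, by the decomposition of the regular character, the linear form
$$\delta(X)=|\Phi|^{-1}\sum_\rho\dim\rho\,\Tr(P_\rho X)$$
on $\End V$ equals $1$ on the unit of $\Phi$ and $0$ on all other elements of $\Phi$. Note that $\delta(P_\rho)=|\Phi|\,\kappa_\rho^{-2}$. Second, in a basis adapted to the summands of $V$, the Schur orthogonality relations read
$$\sum_{h\in\Phi}h_{ij}\,(h^{-1})_{kl}=\sum_\rho\kappa_\rho\,(P_\rho)_{il}\,(P_\rho)_{kj}.$$
Contracting with $X_{jk}$, or with $X_{ji}$, we obtain for every $X\in\End V$
\begin{align}
\sum_{h\in\Phi} hXh^{-1}&=\sum_\rho\kappa_\rho\Tr(P_\rho X)\,P_\rho,\label{S1}\\
\sum_{h\in\Phi}\Tr(hX)\,h^{-1}&=\sum_\rho\kappa_\rho\,P_\rho XP_\rho.\label{S2}
\end{align}

Twisting $V$ by an automorphism of $\Phi$ gives an isomorphic representation, since each irreducible still occurs exactly once. Hence \emph{every} $a\in\pi'$ is implemented by some $A\in GL(V)$. The identity $hA=A(a^{-1}ha)$ shows that $AV_\rho=V_{a\rho}$. Therefore $AP_\rho A^{-1}=P_{a\rho}$.

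\begin{lemma}\label{average}
If $A,B\in GL(V)$ implement $a,b\in\pi'$, then
$$\sum_{h\in\Phi}hAh^{-1}=\sum_{\rho:\ a\rho=\rho}\kappa_\rho\Tr(A|_{V_\rho})\,P_\rho,
\qquad
\sum_{u,v\in\Phi}[uA,vB]=\sum_{\rho:\ a\rho=b\rho=\rho}\kappa_\rho^2\,P_\rho .$$
\end{lemma}

\begin{proof}
The first formula is \eqref{S1}, because $\Tr(P_\rho A)=0$ when $a\rho\neq\rho$. For the second, write $[uA,vB]=u(AvBA^{-1})u^{-1}\cdot B^{-1}v^{-1}$ and put $\rho'=a^{-1}\rho$. Summing over $u$ by \eqref{S1} and then over $v$ by \eqref{S2}, we get
\begin{align*}
\sum_{u,v}[uA,vB]&=\sum_\rho\kappa_\rho\,P_\rho B^{-1}\sum_v\Tr(vBP_{\rho'})\,v^{-1}\\
&=\sum_\rho\kappa_\rho\kappa_{\rho'}\,P_\rho\,B^{-1}P_{\rho'}B\,P_{\rho'}
=\sum_\rho\kappa_\rho\kappa_{\rho'}\,P_\rho\,P_{b^{-1}\rho'}\,P_{\rho'} .
\end{align*}
The product of the three projections is $P_\rho$ if $a$ and $b$ both fix $\rho$, and is zero otherwise.
\end{proof}

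\subsection{Proof of Theorem \ref{t2}}\label{proof}
Choose $A_i,B_i,T_k\in GL(V)$ implementing $a_i,b_i,\gamma_k$, and set
$$R=\prod_i[A_i,B_i]\prod_kT_k,\qquad R(\tau)=\prod_i[u_iA_i,v_iB_i]\prod_kh_kT_kh_k^{-1}.$$
Since $R$ implements $r$, the operator $Z=rR^{-1}$ commutes with $\Phi$. By Schur's lemma, $Z=\sum_\rho z_\rho P_\rho$ with $z_\rho\in K^*$.

In the words $r(\tau)$ and $R(\tau)$, move all the letters $u_i^{\pm1},v_i^{\pm1},h_k^{\pm1}$ to the left. The commutation rules are the same in both words, by the definition of implementing. Hence $r(\tau)=fr$ and $R(\tau)=fR$ with the same $f\in\Phi$. Consequently, as operators on $V$,
$$r(\tau)=fZR=Z\,R(\tau)\qquad\text{for all }\tau .$$

Sum this over $\tau$. The $g+m$ factors of $R(\tau)$ involve disjoint sets of variables, so Lemma \ref{average} applies to each of them. The projection $P_\rho$ survives only if $\rho$ is fixed by all the $a_i,b_i,\gamma_k$. The images of these elements generate $\pi$, so this means that $\rho\in I_0$. Thus
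$$\sum_\tau r(\tau)=\sum_{\rho\in I_0}\Big(\kappa_\rho^{2g+m}\,z_\rho\prod_k\Tr(T_k|_{V_\rho})\Big)P_\rho .$$
Apply $\delta$ to both sides. The left-hand side becomes the number of solutions of $r(\tau)=1$. By Lemma \ref{reduction},
\begin{equation}\label{count}
|\mathcal S(p,s_\partial)|=|\Phi|\sum_{\rho\in I_0}\kappa_\rho^{-\chi(W)}\,z_\rho\prod_k\Tr(T_k|_{V_\rho}).
\end{equation}
For $\rho\in I_0$, the operators $A_i,B_i,T_k$ preserve $V_\rho$, and $\rho(r)=z_\rho R|_{V_\rho}$. Lemma \ref{evaluation}, applied to their restrictions, turns \eqref{count} into \eqref{main}. \qed

\subsection{Proof of Theorem \ref{t1}}
Any section $s$ extending $s_\partial$ can be made pointed. Indeed, a path in $F$ from $s(w)$ to $e$ extends, by property (a) in the proof of Lemma \ref{reduction}, to a homotopy of $s$ through sections, constant on $\partial W$. So $s_\partial$ extends to $W$ exactly when $\mathcal S(p,s_\partial)\neq\emptyset$. By Theorem \ref{t2}, the sum in \eqref{exist} equals $|\Phi|^{\chi(W)-1}\,|\mathcal S(p,s_\partial)|$. This proves the theorem. It also shows that the sum is a non-negative rational number independent of the paths $c_k$ and $\widetilde c_k$. \qed

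\section{The case of a trivial bundle}

We conclude with a check of the conventions. Let $E=W\times F$, so that $\pi'=\pi\times\Phi$ and $\gamma_k=(x_k,f_k)$ with $f_k\in\Phi$. In Section \ref{proof} we may take $a_i=(\alpha_i,1)$, $b_i=(\beta_i,1)$, $A_i=B_i=\id$, and $T_k=f_k$. Then $I_0=\Irr(\Phi)$ and $Z=\id$. Lemma \ref{evaluation} gives
$$\zeta^{\rho,\gamma}([W,\partial W])\prod_kt_\rho(\gamma_k)=\prod_k\Tr\rho(f_k),$$
in agreement with \cite[Lemma 11.1]{Tu2}.

Let $L_k$ be the conjugacy class of $f_k$. Each homomorphism $\pi\to\Phi$ carrying every $x_k$ into $L_k$ accounts for $\prod_k(|\Phi|/|L_k|)$ solutions of $r(\tau)=1$. By \eqref{count}, there are
$$|\Phi|^{2g-1}\sum_{\rho\in\Irr(\Phi)}(\dim\rho)^{2-2g-m}\prod_k|L_k|\,\Tr\rho(f_k)$$
such homomorphisms. This is the Frobenius--Mednykh formula.

\end{document}
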